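\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\PP{\mathbb{P}}\def\CC{\mathbb{C}}
\def\cV{{\mathcal V}}\def\cM{{\mathcal M}}\def\cF{{\mathcal F}}
\def\ra{\rightarrow}

\begin{document}

\title[Four-planes of skew-symmetric forms with one relation]{On four-planes of skew-symmetric forms with one quadratic relation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Four-component systems of conservation laws with a third-order Hamiltonian structure lead to the variety $\cV$ of four-planes in $\wedge^2\CC^6$ that satisfy a single quadratic relation, this relation being non-degenerate. Ferapontov and Manivel proved that $\cV$ is irreducible of dimension $38$, using the classification of spaces of skew-symmetric matrices of constant rank four.

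We give a short proof by linear algebra: we write the relation as $a\wedge b=c\wedge d$ and solve for $b$. No classification is needed. We also give a direct proof of their second theorem, that the characteristic map from $\cV/PGL_6$ to the moduli space of cubic surfaces reaches every smooth surface and is generically finite.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A system of conservation laws
$$u^i_t=[V^i(\mathbf{u})]_x,\qquad i=1,\dots,n,$$
can be encoded by an $n$-parameter family of lines in $\PP^{n+1}$ \cite{AF}. Ferapontov, Pavlov and Vitolo \cite{FPV} showed that when the system has a third-order Hamiltonian structure, this family is cut out on the Grassmannian by $n$ two-forms $A^1,\dots,A^n$, subject to a relation
$$\varphi_{ij}A^i\wedge A^j=0$$
with $\varphi$ symmetric and invertible. For $n=4$, Ferapontov and Manivel studied the variety $\cV$ of four-planes $\langle A^1,\dots,A^4\rangle$ for which this is the only quadratic relation. Their main result is that $\cV$ is irreducible of dimension $38$ \cite[Theorem 2.2]{FM}. They also showed that the Pfaffian induces a dominant, generically finite map from $\cV/PGL_6$ to the moduli space of cubic surfaces \cite[Theorem 3.2]{FM}.

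Their proof of irreducibility is the only one we know of. It diagonalizes the relation, recovers one form from the other three through the Pfaffian Cremona involution, and so covers $\cV$ by an open subset of a projective bundle over a Grassmannian. To get started, it needs a form of rank six in every four-plane of $\cV$. This is supplied by a result of Manivel and Mezzetti \cite[Corollary 11]{MM}, whose proof there uses the classification of projective planes of forms of constant rank four, and that of double Veronese embeddings in Grassmannians of lines.

We keep from \cite{FM} the idea of solving the relation for one of the four forms, but we use a hyperbolic basis, in which the equation to be solved is linear. Linearity also provides an explicit deformation of any solution to one with a form of rank six, and this removes the need for \cite{MM}. The argument is in Section 2. In Section 3 we treat the map to cubic surfaces with one explicit family of four-planes, without the grading of $\mathfrak e_7$ and the theorem on Schur quadrics that are used in \cite{FM}. We do not return to the case-by-case study of singular and reducible surfaces made in that paper.

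\section{Problem and proof}

\subsection{The problem}

Let $V$ be a complex vector space of dimension six. Two-forms commute in the exterior algebra of $V$, and we write $\alpha\beta$ for $\alpha\wedge\beta$, keeping the notation $\alpha\cdot\beta$ for the product in $Sym^2(\wedge^2V)$. For a subspace $H\subset\wedge^2V$, let $H^k\subset\wedge^{2k}V$ be the span of the products of $k$ elements of $H$. A {\it relation} of $H$ is an element of the kernel of $Sym^2H\ra\wedge^4V$.

The variety $\cV\subset G(4,\wedge^2V)$ is the locally closed set of four-planes $H$ whose relations form a line, spanned by a non-degenerate quadratic form on $H^*$. It is not empty: explicit points are given in Proposition \ref{hex}, whose proof uses only this definition. Every $H\in\cV$ has the following two properties.
\begin{enumerate}
\item[(A)] {\it The product of two non-zero elements of $H$ is non-zero.} Otherwise $H$ would have a non-zero degenerate relation $\alpha\cdot\beta$.
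\item[(B)] {\it The space $(H^2)^\perp=\{\theta\in\wedge^2V : \theta H^2=0\}$ has dimension six.} Indeed $\dim H^2=9$, and the product puts the $15$-dimensional spaces $\wedge^2V$ and $\wedge^4V$ in duality.
\end{enumerate}

\subsection{Multiplication by a two-form}

The first half of the next lemma is a small case of the Lefschetz isomorphism of symplectic linear algebra.

\begin{lemma}\label{mult}
Let $a\in\wedge^2V$. Multiplication by $a$, from $\wedge^2V$ to $\wedge^4V$, is bijective if $a^3\ne0$. If $a^3=0$, its kernel has dimension at least five.
\end{lemma}

\begin{proof}
If $a^3\neq0$, then $a=e_{12}+e_{34}+e_{56}$ in some basis of $V$, where $e_{ij}=e_i\wedge e_j$. The products of $a$ with $e_{12},e_{34},e_{56}$ are the three pairwise sums of $e_{1234},e_{1256},e_{3456}$. Its products with the twelve other $e_{ij}$ are, up to sign, the twelve other basis vectors of $\wedge^4V$.

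If $a^3=0$, then $a\in\wedge^2U$ for some four-dimensional $U\subset V$, and multiplication by $a$ sends the six-dimensional space $\wedge^2U$ into the line $\wedge^4U$.
\end{proof}

\subsection{Irreducibility}

\begin{theorem}[Ferapontov--Manivel]\label{main}
The variety $\cV$ is irreducible, and its dimension is $38$.
\end{theorem}

\begin{proof}
Let
$$Z=\{(a,b,c,d)\in(\wedge^2V)^4 : ab=cd\},$$
and let $\cF\subset Z$ be the open subset where the ten quadratic monomials in $a,b,c,d$ span a space of dimension nine. A quadruple in $\cF$ is linearly independent, and its span belongs to $\cV$. Every non-degenerate quadratic form in four variables reads $a\cdot b-c\cdot d$ in some basis. So the map $\cF\ra\cV$ is onto, and its fibers are copies of the group of similitudes $\CC^*\cdot O_4$, of dimension seven. We must therefore show that $\cF$ is irreducible of dimension $45$.

When $a^3\ne0$, the linear equation $ab=cd$ has a unique solution $b$, by Lemma \ref{mult}. Hence the subset $Z_0=\{a^3\neq0\}$ of $Z$ is isomorphic, through $(a,c,d)$, to a dense open subset of $(\wedge^2V)^3=\CC^{45}$. Since $\cF$ is open in $Z$ and not empty, it is enough to prove that $\cF$ lies in the closure of $Z_0$.

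Fix $(a,b,c,d)\in\cF$, with span $H$, and let $N=\{\theta\in\wedge^2V:\theta b=0\}$. For $s,t\in\CC$ put $\omega=a+sc+td+st\,b$. For every $\theta\in N$ we have
$$(\omega+\theta)\,b=(c+tb)(d+sb).$$
So the quadruples $(\omega+\theta,\,b,\,c+tb,\,d+sb)$ form an irreducible subset of $Z$, parametrized by $\CC^2\times N$, which contains $(a,b,c,d)$. We only have to check that this subset meets $Z_0$.

Suppose it does not. Then $(\omega+\theta)^3$ vanishes identically, and so do its terms of degree zero and one in $\theta$:
$$\omega^3=0,\qquad \omega^2\theta=0\qquad\text{for all } s,t\in\CC,\ \theta\in N.$$
The coefficients of $\omega^k$, as a polynomial in $s$ and $t$, span $H^k$. Indeed, the monomials in $a,b,c,d$ that contribute to a given $s^it^j$ do so with positive multiplicities, and they are all equal, since they differ only by exchanges of $ab$ with $cd$. Therefore $H^3=0$ and $H^2N=0$, that is,
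$$H+N\subset (H^2)^\perp.$$
In particular $b^3=0$, so $\dim N\ge5$ by Lemma \ref{mult}. Moreover $H\cap N=0$ by (A). Thus $(H^2)^\perp$ has dimension at least nine, which contradicts (B).
\end{proof}

\subsection{Characteristic surfaces}

For $H\in\cV$, the Pfaffian equation $\omega^3=0$ defines the {\it characteristic surface} $S_H\subset\PP H$. (We will see in Corollary \ref{six} that this equation is never trivial, but we do not use this fact.) Let $\cM_c$ be the moduli space of cubic surfaces, an irreducible variety of dimension four. On the open subset of $\cV$ where $S_H$ is a smooth cubic surface, $H\mapsto S_H$ is a $PGL(V)$-invariant morphism to $\cM_c$. It induces the {\it characteristic map}
$$\sigma:\cV/PGL(V)\dashrightarrow\cM_c.$$
As usual for a rational map, we call $\sigma$ generically finite if, on some dense invariant open subset of $\cV$, the general fiber of $H\mapsto S_H$ consists of finitely many orbits.

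\section{Hexagonal four-planes}

\subsection{A family of examples}

Let $e_1,\dots,e_6$ be a basis of $V$, with indices taken modulo six. We think of the forms $h_i=e_i\wedge e_{i+1}$ as the sides of a hexagon, and we denote by $x_1,\dots,x_6$ the corresponding coordinates on $\langle h_1,\dots,h_6\rangle$.

\begin{definition}
A four-plane $H$ is {\it hexagonal} if, for some basis of $V$, it lies in $\langle h_1,\dots,h_6\rangle$ and any four cyclically consecutive $x_i$ restrict to a basis of $H^*$.
\end{definition}

A general four-plane in $\langle h_1,\dots,h_6\rangle$ is of course hexagonal.

\begin{proposition}\label{hex}
Every hexagonal four-plane belongs to $\cV$.
\end{proposition}

\begin{proof}
View $q\in Sym^2H$ as a symmetric bilinear form on $H^*$, so that its image in $\wedge^4V$ is $\sum_{i,j} q(x_i,x_j)h_ih_j$. The product of two equal or adjacent sides is zero, and the nine products of two disjoint sides are, up to sign, distinct basis vectors. So $q$ is a relation if and only if
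\begin{equation}\label{orth}
q(x_i,x_{i+2})=q(x_i,x_{i+3})=q(x_i,x_{i+4})=0\qquad\text{for all } i.
\end{equation}
These are nine linear conditions on a space of dimension ten, so there is a relation $q\neq 0$.

If $q(x_i,x_{i+1})=0$ for some $i$, then $x_i$ is orthogonal to the basis $x_{i+1},\dots,x_{i+4}$, so it lies in the kernel of $q$. Then $q(x_{i-1},x_i)=0$, and going round the hexagon we get $q=0$. Hence no $q(x_i,x_{i+1})$ vanishes for a non-zero relation. In particular the linear form $q\mapsto q(x_1,x_2)$ is injective on the space of relations, which is therefore a line. Finally, by (\ref{orth}) the matrix $\big(q(x_i,x_{j+1})\big)_{1\le i,j\le4}$ is triangular, and its diagonal entries are non-zero. So $q$ is non-degenerate.
\end{proof}

\noindent{\it Remark}. A hexagonal four-plane lies in $V_+\otimes V_-$, where $V_+=\langle e_1,e_3,e_5\rangle$ and $V_-=\langle e_4,e_6,e_2\rangle$, and it amounts to a $3\times3$ matrix of linear forms with zero diagonal. This is a classical shape for determinantal representations of cubic surfaces \cite[\S3]{BK}. As observed in \cite{FM}, the relation of a determinantal four-plane is its Schur quadric. In that setting the conditions (\ref{orth}) appear in Dolgachev and Kapranov's proof of Schur's theorem \cite[0.10--0.11]{DK}. The triangular minor is the usual way of bounding the rank of a cyclic tridiagonal matrix.

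\subsection{Smooth cubic surfaces}

We use two classical facts about a smooth cubic surface in $\PP^3$ \cite[Chapter 9]{CAG}. Its group of projective automorphisms is finite, and it has a {\it Cayley--Salmon equation}
\begin{equation}\label{CS}
x_1x_3x_5-x_2x_4x_6=0,
\end{equation}
where the $x_i$ are linear forms on $\CC^4$ (see also \cite{HLV}).

\begin{lemma}\label{orbit}
Every smooth cubic surface is the characteristic surface of a hexagonal four-plane whose $PGL(V)$-orbit has dimension $34$.
\end{lemma}

\begin{proof}
Write the surface as in (\ref{CS}). Any four consecutive $x_i$ are independent: at a common zero in $\PP^3$, two factors of each product would vanish, and the surface would be singular. So the forms $\omega=\sum_i x_i(p)h_i$, for $p\in\CC^4$, make up a hexagonal four-plane $H$. Since
$$\omega^3=6\,(x_1x_3x_5-x_2x_4x_6)\,e_1\wedge\dots\wedge e_6,$$
the given surface is $S_H$.

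As $S_H$ has finitely many automorphisms, the elements $g\in GL(V)$ that act on $H$ by a scalar form a subgroup of finite index in the stabilizer of $H$. Let $g$ be such an element, and let $U_i=\langle e_j: j\ne i\rangle$. The two-plane $P_i=\{x_{i-1}=x_i=0\}\subset H$ lies in $\wedge^2U_i$ and is preserved by $g$, so it lies in $\wedge^2(U_i\cap gU_i)$. If $gU_i\neq U_i$, multiplication by a non-zero element of $P_i$ sends $P_i$ into the line $\wedge^4(U_i\cap gU_i)$, contrary to (A). So $g$ preserves each $U_i$, that is, $ge_i=t_ie_i$ for some scalars $t_i$. No $x_i$ vanishes on $H$, so a diagonal element acts on $H$ by a scalar exactly when $t_it_{i+1}$ is independent of $i$. This means that $t_1=t_3=t_5$ and $t_2=t_4=t_6$, and the orbit of $H$ has dimension $36-2=34$.
\end{proof}

\begin{theorem}[Ferapontov--Manivel]\label{moduli}
Every smooth cubic surface is the characteristic surface of some $H\in\cV$. The characteristic map $\sigma$ is dominant and generically finite.
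\end{theorem}

\begin{proof}
Let $\cV^\circ$ be the set of $H\in\cV$ such that $S_H$ is a smooth cubic surface and the orbit of $H$ has dimension at least $34$. It is invariant, and it is open by semicontinuity of the dimension of orbits. By Proposition \ref{hex} and Lemma \ref{orbit}, it maps onto the open subset of $\cM_c$ that parametrizes smooth surfaces. By Theorem \ref{main}, the general fiber of this map has dimension $38-4=34$. Each orbit in such a fiber is therefore open and dense in one of its irreducible components, so there are finitely many of them.
\end{proof}

\subsection{Complements}

We can now recover the existence of forms of rank six, which was the starting point of \cite{FM}.

\begin{corollary}\label{six}
A general $H\in\cV$ is hexagonal. Every $H\in\cV$ contains a form of rank six, so that $S_H$ is always a cubic surface.
\end{corollary}

\begin{proof}
The hexagonal four-planes form a constructible subset of $\cV$. By Lemma \ref{orbit} its dimension is at least $34+4$, so by Theorem \ref{main} it contains a dense open subset.

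A hexagonal four-plane lies in $E\wedge V$ for some three-plane $E\subset V$, namely $\langle e_1,e_3,e_5\rangle$. Since $G(3,V)$ is projective, the existence of such an $E$ is a closed condition, so it holds for every $H\in\cV$. Then $\wedge^2E\subset(H^2)^\perp$, because $\wedge^4E=0$. Moreover $H\cap\wedge^2E=0$ by (A). If $H$ had no form of rank six we would have $H^3=0$, and $(H^2)^\perp$ would contain the seven-dimensional space $H\oplus\wedge^2E$, contrary to (B).
\end{proof}

\noindent{\it Remark}. A smooth cubic surface has $72$ classes of determinantal representations $M$, and a comment after \cite[Theorem 3.2]{FM} gives $72$ as the degree of $\sigma$. This count keeps track of the order of $V_+$ and $V_-$. An element of $GL(V)$ exchanging these two spaces replaces $M$ by $-M^t$, and transposition groups the $72$ classes into $36$ pairs, one for each double-six \cite[\S 3]{BK}. Since a general $H\in\cV$ is determinantal, the degree of $\sigma$ on $\cV/PGL(V)$ is in fact at most $36$. This does not affect either theorem.

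\begin{thebibliography}{FPV}

\bibitem[AF]{AF} S.I. Agafonov, E.V. Ferapontov, {\it Systems of conservation laws from the point of view of the projective theory of congruences}, Izv. Math. {\bf 60} (1996), 1097--1122.

\bibitem[BK]{BK} A. Buckley, T. Ko\v sir, {\it Determinantal representations of smooth cubic surfaces}, Geom. Dedicata {\bf 125} (2007), 115--140; arXiv:math/0606098.

\bibitem[D]{CAG} I. Dolgachev, {\it Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

\bibitem[DK]{DK} I. Dolgachev, M. Kapranov, {\it Schur quadrics, cubic surfaces and rank 2 vector bundles over the projective plane}, Ast\'erisque {\bf 218} (1993), 111--144; arXiv:alg-geom/9304005.

\bibitem[FM]{FM} E.V. Ferapontov, L. Manivel, {\it On a class of spaces of skew-symmetric forms related to Hamiltonian systems of conservation laws}, arXiv:1810.12216.

\bibitem[FPV]{FPV} E.V. Ferapontov, M.V. Pavlov, R.F. Vitolo, {\it Systems of conservation laws with third-order Hamiltonian structures}, Lett. Math. Phys. {\bf 108} (2018), 1525--1550; arXiv:1703.06173.

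\bibitem[HLV]{HLV} M.A. Hahn, S. Lamboglia, A. Vargas, {\it A short note on Cayley--Salmon equations}, Le Matematiche {\bf 75} (2020), 559--574; arXiv:1912.01464.

\bibitem[MM]{MM} L. Manivel, E. Mezzetti, {\it On linear spaces of skew-symmetric matrices of constant rank}, Manuscripta Math. {\bf 117} (2005), 319--331; arXiv:math/0410520.

\end{thebibliography}

\end{document}
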